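\documentclass[12pt,aps,pra,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Pol}{\mathbf{P}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vac}{|0\rangle}
\begin{document}

\title{QED in Arbitrary Nonlinear Absorbing Dielectrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maxwell theory of nonlinear, dispersive and absorbing dielectrics is quantized without expansion in the nonlinearity. One bilinear term, added to the noise polarization of the linear theory, is shown to reproduce exactly any continuous, causal and strictly passive constitutive law whose weak-field absorption has at least a Drude--Lorentz tail. The result holds for all fields within arbitrarily chosen bounds on duration and rate of change. The Hamiltonian is non-negative, the equal-time commutators are those of QED, and the vacuum noise obeys the fluctuation--dissipation theorem. The scheme is applied to prescribed susceptibilities of any order, to amplifying media, and to the noise and classical limit of driven bodies.
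\end{abstract}
\maketitle

\section{Introduction}

A macroscopic quantum theory of light in matter should take the constitutive law as its input, and it should respect causality, the fluctuation--dissipation theorem and the canonical commutators. For linear media this has been achieved. Following the oscillator model of Ref.~\cite{HB}, the Green function method \cite{GW} was extended to all local, nonmagnetic, reciprocal dielectrics \cite{SW}. It has since been given a canonical basis \cite{Philbin} and carried over to nonlocal, nonreciprocal \cite{BBS} and time-varying \cite{timevar} media.

Less is known for nonlinear absorbing media. Prescribed susceptibilities have been included by perturbation theory \cite{SW06,KAS,Soo}. Recent path-integral treatments start from an anharmonic oscillator model and derive its third-order susceptibility \cite{Kashef1} and nonlinear noise polarization \cite{Kashef2}. Thus either the nonlinearity is expanded, or the response is that of a particular model. In classical theory, a linear response has a conservative extension precisely when it is passive \cite{FS}. The finite Volterra series with a Hamiltonian realization have been characterized \cite{Crouch}, and nonlinear systems can be approximated by lossless ones that are supplied with initial energy \cite{SDD}. To our knowledge it has remained open whether a given nonlinear law is the exact response of any quantum medium in its ground state.

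Here we show that it is, under conditions only slightly stronger than passivity, which is necessary. The law need not have a power series expansion, so that saturation and threshold effects are included. In Sec.~\ref{scheme} we set up the scheme and state the result, which is proved in Sec.~\ref{proof}. In Sec.~\ref{examples} we treat prescribed susceptibilities and amplifying media, and in Sec.~\ref{noise} we study the quantum noise and the classical limit.

\section{Quantization scheme}
\label{scheme}

Let us first specify the medium at one point. We fix a duration $T$ and a rate $R$, both as large as desired. A field $\E(t)$, $t\le T$, is called admissible if it vanishes for $t\le0$ and $|\E(t)-\E(s)|\le R|t-s|$. Its history at time $t$ is $e_t(\tau)=\E(t-\tau)$, $0\le\tau\le T$. The histories form a compact set $\mathcal H$ in the maximum norm $\|e\|\le RT$. A causal, time-independent constitutive law and the work density absorbed under it are
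\begin{equation}
\dot{\Pol}(t)=\J(e_t),\qquad W(e_t)=\int_0^t ds\,\E(s)\cdot\J(e_s),
\label{law}
\end{equation}
with $\J(0)=0$ and $\Pol(0)=0$. We assume that $\J$ is continuous on $\mathcal H$ and write $\|\J\|$ for its maximum modulus. Then $W$ is continuous, and $|W|\le RT^2\|\J\|$.

A linear Kramers--Kronig dielectric is described by the real symmetric tensor $\rho(\omega)=\epsilon_0\epsilon_I(\omega)/\pi\ge0$, where $\epsilon_I$ is the imaginary part of the permittivity. Its law and work are
\begin{align}
\J_\rho(e_t)&=2\int_0^t ds\int_0^\infty d\omega\,\omega\rho(\omega)\cos[\omega(t-s)]\,\E(s),\\
W_\rho(e_t)&=\int_0^\infty d\omega\,\omega\,\Big|\rho^{1/2}(\omega)\int_0^t ds\,e^{i\omega s}\E(s)\Big|^2 .
\end{align}
For a nonlinear medium we take $\rho$ from the weak-field permittivity and require, with some $c_0,\omega_0>0$,
\begin{align}
&\int_0^\infty d\omega\,(1+\omega)\,{\rm tr}\,\rho(\omega)<\infty,
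&&\rho(\omega)\ge c_0\,\omega^{-3}\quad(\omega\ge\omega_0),
\label{condA}\\
&W(e)>0\quad(e\ne0),
&&\liminf_{\|e\|\to0}\,W(e)/W_\rho(e)\ge1 .
\label{condB}
\end{align}
The tail in Eq.~(\ref{condA}) is provided by any damped Lorentz oscillator, however weak. Equation (\ref{condB}) states that the medium is strictly passive and that weak fields suffer at least the linear absorption. The inequality $W\ge0$ holds for every Hamiltonian system that starts in its ground state, because $W$ is its gain in mean energy.

The fundamental variables are bosonic fields $\hat f(\rr)$ whose components refer to an internal Hilbert space $\mathcal K$. They are characterized by a frequency operator $\Omega\ge0$, three vectors $v_i$ and three Hermitian operators $M_i$ in $\mathcal K$:
\begin{equation}
\hat H_{\rm M}=\hbar\int d^3\rr\,\hat f^\dagger\Omega\hat f,\qquad
\hat P_i=\sqrt\hbar\,\big(v_i^\dagger\hat f+\hat f^\dagger v_i\big)+\hbar\,\hat f^\dagger M_i\hat f .
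\label{P}
\end{equation}
This combination of creation, annihilation and number terms is familiar from quantum stochastic calculus \cite{HP}. We impose
\begin{gather}
[M_i,M_j]=0,\qquad M_iv_j=M_jv_i,
\label{comm}\\
\langle v_i,e^{-i\Omega t}v_j\rangle=\int_0^\infty d\omega\,\rho_{ij}(\omega)e^{-i\omega t}.
\label{spec}
\end{gather}
The linear reservoir of Ref.~\cite{SW} is the case $M_i=0$, with $\Omega$ the multiplication by $\omega$ and $v_i(\omega)$ the $i$th column of $\rho^{1/2}(\omega)$.

If a classical field is coupled through $-\int d^3\rr\,\E\cdot\hat{\Pol}$, the equation of motion for $\hat f$ is linear and does not contain $\hat f^\dagger$. The vacuum therefore evolves into a coherent state of amplitude $\alpha/\sqrt\hbar$, where $\alpha(0)=0$ and
\begin{equation}
i\dot\alpha=(\Omega-E_iM_i)\alpha-E_iv_i,\qquad
P_i\equiv\langle\hat P_i\rangle=2\,{\rm Re}\langle v_i,\alpha\rangle+\langle\alpha,M_i\alpha\rangle .
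\label{alpha}
\end{equation}
Repeated indices are summed. Equation (\ref{alpha}) has no corrections in $\hbar$. Our main result is the following.

\medskip\noindent
{\it For every pair $(\J,\rho)$ that satisfies Eqs.~(\ref{condA}) and (\ref{condB}) there exist $\Omega\ge0$, $v_i$ and $M_i$ obeying Eqs.~(\ref{comm}) and (\ref{spec}) such that Eq.~(\ref{alpha}) gives $\dot{\Pol}(t)=\J(e_t)$ for all admissible fields. They form a countable direct sum of blocks, in each of which the $M_i$ are bounded.}
\medskip

Consider now finitely many bounded bodies of arbitrary shape, each with its own law. A further, arbitrarily space-dependent linear reservoir may be added in a bounded region. Let a bar denote convolution with a smooth, even, normalized function $u(\rr)$ of small support, which is the usual macroscopic average. We introduce transverse fields $\hat{\mathbf D}$ and $\hat{\mathbf B}$ that have the free-field commutators and commute with $\hat f$, and we set
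\begin{equation}
\epsilon_0\hat\E=\hat{\mathbf D}-\hat{\bar{\Pol}},\qquad
\hat H=\hat H_{\rm M}+\frac12\int d^3\rr\,\big(\epsilon_0\hat\E^2+\hat{\mathbf B}^2/\mu_0\big),
\label{H}
\end{equation}
with the free zero-point energy subtracted. Equation (\ref{P}) gives
\begin{multline}
[\hat P_i(\rr),\hat P_j(\rr')]=\hbar\,\delta(\rr-\rr')\Big\{2i\,{\rm Im}\langle v_i,v_j\rangle+\hbar\hat f^\dagger[M_i,M_j]\hat f\\
+\sqrt\hbar\,\big[\hat f^\dagger(M_iv_j-M_jv_i)-{\rm H.c.}\big]\Big\},
\end{multline}
which vanishes by Eqs.~(\ref{comm}) and (\ref{spec}). Hence, at equal times,
\begin{equation}
[\epsilon_0\hat E_k(\rr),\hat B_l(\rr')]=i\hbar\,\epsilon_{klm}\partial^{r'}_m\delta(\rr-\rr'),\qquad
[\hat E_k,\hat E_l]=[\hat B_k,\hat B_l]=0 .
\end{equation}
In particular, the transverse part of $\hat\E$ and $\hat{\mathbf B}$ define photon operators. In terms of them $\hat H$ is a sum of non-negative terms, namely $\hat H_{\rm M}$, the photon energy and the energy of the longitudinal field.

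The Heisenberg equations are $\partial_t\hat{\mathbf B}=-\nabla\times\hat\E$, $\mu_0\partial_t\hat{\mathbf D}=\nabla\times\hat{\mathbf B}$, and the first of Eqs.~(\ref{alpha}) for $\sqrt\hbar\hat f$, with the field $\hat{\bar\E}$ in symmetrized order. When they are read as classical equations, elimination of $\alpha$ leaves exactly the phenomenological Maxwell equations, with the law (\ref{law}) applied to $\bar\E$, as long as $\bar\E$ is admissible. Thus Eq.~(\ref{H}) is a canonical quantization of that theory. Finally, the bilinear term annihilates the vacuum, so that the undriven medium has the correlation function
\begin{equation}
\langle\hat P_i(\rr,t)\hat P_j(\rr',0)\rangle=\frac{\hbar\epsilon_0}{\pi}\,\delta(\rr-\rr')\int_0^\infty d\omega\,\epsilon_{I,ij}(\omega)e^{-i\omega t},
\label{fdt}
\end{equation}
as the fluctuation--dissipation theorem demands.

\section{Construction of the medium variables}
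\label{proof}

Laws and spectral densities add under direct sums. The result will follow by iteration from one step: {\it there is a block with spectral density $\rho/2$ whose law $\J_1$ satisfies
\begin{equation}
\|\J-\J_1\|\le\tfrac34\|\J\|,
\label{step}
\end{equation}
and for which $(\J-\J_1,\rho/2)$ again obeys Eqs.~(\ref{condA}) and (\ref{condB}).}

To obtain this block we build a model molecule that reads the history of the field from its own absorbing oscillators. The molecule first contains oscillators of negative energy. Passivity keeps its total energy positive, which allows us to replace its Hamiltonian by the modulus. All quantities in this section are dimensionless. Constants $C$ may depend on the choices already made, but not on the admissible field, on $t$, or on the parameter $h$ introduced below.

\subsection{Lower bound on the linear absorption}

Let $\A(t)=\int_0^t ds\,\E(s)$ and $\|e_t\|_*^2=|\A(t)|^2+\int_0^t ds\,|\A(s)|^2$. We need the inequalities
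\begin{equation}
\|e\|^5\le C\|e\|_*^2,\qquad \|e\|_*^2\le C\,W_\rho(e).
\label{coercive}
\end{equation}
For the first, let $|\E(s_0)|=\|e_t\|$ with $s_0\le t$. On the interval of length $L=\|e_t\|/2R$ preceding $s_0$, the component of $\A$ along $\E(s_0)$ has slope at least $\|e_t\|/2$. Hence $\int_0^t|\A|^2\ge\|e_t\|^2L^3/48$.

For the second, let $g=\E$ on $[0,t]$ and $g=0$ elsewhere, with Fourier transform $\tilde g$. Choose a smooth cutoff $\chi$ equal to one on $[0,T]$. Pairing $g$ with $\chi$ and with $\chi(s)\int_s^\infty ds'\,y(s')$, where $y\in L^2(0,t)$, shows that $\|e_t\|_*\le C\|g\|_{H^{-1}}$. By Eq.~(\ref{condA}) it remains to bound $\|g\|^2_{H^{-1}}$ by a multiple of $\int_{\omega_0}^\infty d\omega\,|\tilde g|^2/\omega^2$. Suppose that real functions $g_n$, supported in $[0,T]$ and of unit $H^{-1}$ norm, make this integral tend to zero. The $\tilde g_n$ are entire and locally uniformly bounded, so a subsequence converges locally uniformly. Its limit vanishes for $\omega\ge\omega_0$ and hence everywhere. Then the frequencies $|\omega|\le\omega_0$ also contribute nothing to the norm in the limit, which is a contradiction.

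\subsection{Removal of the nonlinearity from weak fields}

Choose a $C^1$ function $G$ with $0\le G'\le1$, $G=0$ on $[0,W_*]$ and $G'=1$ on $[2W_*,\infty)$. The law
\begin{equation}
\J'=G'(W)\,\J+[1-G'(W_\rho)]\,\J_\rho
\end{equation}
has the work $W'=G(W)+W_\rho-G(W_\rho)$. Both $G(x)$ and $x-G(x)$ are nondecreasing. Therefore $W'$ lies between $W$ and $W_\rho$, and also $W'\le W+2W_*$.

The functions $W$ and $W_\rho$ are continuous on the compact set $\mathcal H$ and vanish only at $e=0$, so their sublevel sets shrink to that point. For small $W_*$ we thus have $\|\J'-\J\|\le\|\J\|/4$ and, by Eq.~(\ref{condB}), $W_\rho\le\frac43W$ wherever $W\le6W_*$. It follows that
\begin{equation}
0<W'\le\tfrac43W\qquad(e\ne0).
\label{Wprime}
\end{equation}
Next we choose $0<\theta<RT/4$ so small that $W,W_\rho\le W_*$ for $\|e\|\le4\theta$. In this range $W\ge\frac34W_\rho$, and the nonlinear part
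\begin{equation}
\mathcal N=\tfrac12(\J'-\J_\rho)
\end{equation}
vanishes. Let $m>0$ be the minimum of $W'$ on $\|e\|\ge\theta$, and fix a tolerance $\eta>0$ with
\begin{equation}
\eta\le\|\J\|/8,\qquad RT^2\eta<m/4 .
\label{eta}
\end{equation}
Finally, let $\rho_\kappa=(\frac12-\kappa)\rho$ for $\omega\le1/\kappa$ and $\rho_\kappa=0$ otherwise. We take $\kappa>0$ so small that $\|\J_{\rho/2}-\J_{\rho_\kappa}\|\le\eta/4$ and that the band $I=[\omega_0,\omega_0+1]$ lies below $1/\kappa$. On $I$, both $\rho_\kappa$ and $\rho/2-\rho_\kappa$ are uniformly positive definite. The columns of $\rho_\kappa^{1/2}$ are denoted by $v_i^\kappa$.

\subsection{Reading the history from the absorbing oscillators}

We now express $\mathcal N$ through finitely many linear readings
\begin{equation}
x_\nu(t)=\int_0^t ds\,\ell_{\nu i}(t-s)E_i(s),
\end{equation}
using the Stone--Weierstrass argument of Ref.~\cite{BC}. To begin with, let the kernels be smooth and supported in $(0,T)$, with $\int|\ell_\nu|\le1$, so that $|x_\nu|\le\|e\|$. Such readings separate the points of $\mathcal H$. Hence there is a vector-valued polynomial $Q$ in finitely many of them with $|Q(x)-\mathcal N(e)|\le\eta/16$. By compactness we can add finitely many readings so that $|x|_\infty\equiv\max_\nu|x_\nu|\ge\|e\|-\theta$ on $\mathcal H$.

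Let $\Phi=\zeta Q$, where $0\le\zeta\le1$ is smooth and compactly supported, vanishes for $|x|_\infty\le2\theta$, and equals one for $3\theta\le|x|_\infty\le RT$. Histories with $\zeta\ne1$ have $\|e\|\le4\theta$ and thus $\mathcal N=0$. Therefore $|\Phi(x)-\mathcal N(e)|\le\eta/16$ on all of $\mathcal H$.

To pass from a current to a polarization, put
\begin{equation}
F=\frac Tn\sum_{k=0}^{n-1}\Phi\big(x(t-kT/n)\big).
\end{equation}
Delayed readings are readings with shifted kernels, and we include them among the $x_\nu$. Then $F$ is a function of $x(t)$ that is bounded together with all its derivatives and vanishes for $|x|_\infty\le2\theta$. The second time derivative of $\Phi(x(t))$ is bounded uniformly in the field. As $n\to\infty$, the Riemann sum $dF/dt$ therefore tends uniformly to $\Phi(x(t))-\Phi(x(t-T))=\Phi(x(t))$. We fix $n$ such that $|dF/dt-\mathcal N|\le\eta/8$.

The kernels that the oscillators can supply are
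\begin{equation}
\ell_{\nu i}(\tau)=-2\,{\rm Im}\langle z_\nu,e^{-i\omega\tau}v_i^\kappa\rangle,\qquad z_\nu\in L^2(I;\mathbb C^3).
\label{kernels}
\end{equation}
They are dense in $C^1([-T,T];\mathbb R^3)$. Indeed, $\rho_\kappa$ is invertible on $I$, so a real distribution of compact support that annihilates them has an entire Fourier transform vanishing on $I$, and is zero. The kernels chosen above vanish for $\tau\le0$. We can thus approximate them by kernels (\ref{kernels}) with $\ell_\nu(0)=0$. This last condition is met by subtracting a small combination of three fixed kernels (\ref{kernels}) whose values at $\tau=0$ form a basis.

Now consider
\begin{equation}
j^{\rm nl}_i[x](t)=\partial_\nu F_i(x(t))\,\dot x_\nu(t)+\int_0^t ds\,E_k(s)\,\partial_\nu F_k(x(s))\,\dot\ell_{\nu i}(s-t).
\label{jnl}
\end{equation}
For the original kernels the integral vanishes and $j^{\rm nl}=dF/dt$. Moreover, $j^{\rm nl}$ depends continuously on the kernels in the $C^1$ norm, uniformly in the field. We may therefore fix kernels (\ref{kernels}) with $\ell_\nu(0)=0$ such that
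\begin{equation}
|j^{\rm nl}[x](t)-\mathcal N(e_t)|\le\eta/4,\qquad |x(t)|_\infty\le\|e_t\|+\theta/2 .
\label{readout}
\end{equation}

\subsection{An exactly solvable molecule}

Let $\mathbf a(\omega)$ and $\mathbf b(\omega)$ be two bosonic continua with vacuum $\vac$, and write $a(z)=\int d\omega\,z^*\!\cdot\mathbf a$. We introduce a small parameter $h$, unrelated to Planck's constant, and set
\begin{gather}
K=h\int_0^\infty d\omega\,\omega\,(\mathbf a^\dagger\!\cdot\mathbf a-\mathbf b^\dagger\!\cdot\mathbf b),\qquad p^0_i=\phi_i+F_i(q),\\
\phi_i=\sqrt h\,a(v_i^\kappa)+{\rm H.c.},\qquad q_\nu=\sqrt h\,[a(z_\nu)+b(z_\nu^*)]+{\rm H.c.}
\end{gather}
A time argument on $\phi$ or $q$ denotes the free evolution generated by $K/h$. The partners $\mathbf b$ of negative energy make the readings commute at all times, as in Ref.~\cite{TC}:
\begin{equation}
[q_\mu(t),q_\nu(s)]=0,\qquad (i/h)\,[q_\nu(t),\phi_i(s)]=\ell_{\nu i}(t-s).
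\label{ccr}
\end{equation}
Since $\ell_\nu(0)=0$ and $\rho_\kappa$ is real, the $p^0_i$ are functions of mutually commuting linear fields.

By Eq.~(\ref{ccr}), the solution of $ih\dot\psi^0=(K-E_ip_i^0)\psi^0$ with $\psi^0(0)=\vac$ is
\begin{equation}
\psi^0(t)=e^{-iKt/h}D(t)\exp\Big[\frac ih\int_0^t ds\,E_i(s)F_i\big(x(s)+q(s)\big)\Big]\vac .
\label{psi0}
\end{equation}
Here $D(t)$ is the displacement of the $\mathbf a$ modes generated by $-E_i\phi_i$ alone. In the Heisenberg picture this gives
\begin{gather}
p^0_{\rm H}(t)=p^0+\int_0^t ds\,J(s),\qquad K_{\rm H}(t)=K+\int_0^t ds\,E_i(s)J_i(s),\\
J(t)=\dot\phi(t)+\J_{\rho_\kappa}(e_t)+j^{\rm nl}[x+q](t).
\end{gather}
The integral in Eq.~(\ref{jnl}) is the commutator of $\dot\phi(t)$ with the exponent in Eq.~(\ref{psi0}).

The corresponding c-numbers are $j^0=\J_{\rho_\kappa}+j^{\rm nl}[x]$, $P^0=\int_0^t j^0$ and $W^0=\int_0^t E_ij_i^0$. By Eq.~(\ref{readout}), $|j^0-\J'/2|\le\eta/2$, and in particular $|j^0|\le\|\J\|$. With $\Lambda=2T(1+RT)\|\J\|$ it follows that
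\begin{equation}
|P^0|,\,|W^0|\le\Lambda/2,\qquad W^0\ge m/4\quad\text{for }\|e_t\|\ge\theta .
\label{range}
\end{equation}

The operators are concentrated at these values. For every integer $k\ge1$,
\begin{equation}
\|(J_i-j_i^0)^k\vac\|+\|(p^0_{{\rm H},i}-P_i^0)^k\vac\|+\|(K_{\rm H}-W^0)^k\vac\|\le C_k\,h^{k/2}.
\label{moments}
\end{equation}
To see this, apply Taylor's formula with integral remainder to $F$ and $\partial_\nu F$. Each of $J-j^0$, $p^0_{\rm H}-P^0$ and $K_{\rm H}-W^0-K$ becomes a sum of integrals of terms of one type: a smooth function of the $q(s)$, bounded with all its derivatives, times at least one linear field. Every linear field carries a factor $\sqrt h$ and has bounded frequency support. Commuting $K$ with such a term produces terms of the same type with an additional factor $h$, and $K\vac=0$. Each vector in Eq.~(\ref{moments}) is therefore a sum of products containing at least $k$ factors $\sqrt h$. We move the bounded functions to the left, noting that each commutator replaces a field by a factor $h$. Wick's theorem bounds the remaining products of fields, which proves Eq.~(\ref{moments}).

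\subsection{Positive energy and exact noise spectrum}

We write $O(h^\infty)$ for a quantity bounded by $C_kh^k$ for every $k$, uniformly in the field and in $t$. Define the bounded, non-negative Hamiltonian
\begin{equation}
H=\min(|K|,\Lambda).
\end{equation}
The difference $H-K$ vanishes for $0\le K\le\Lambda$ and is at most $2|K|$ in modulus. For $\|e_t\|\ge\theta$, Eqs.~(\ref{range}) and (\ref{moments}) and Chebyshev's inequality give
\begin{equation}
\|(H-K)\psi^0(t)\|=O(h^\infty).
\label{HK}
\end{equation}

For $\|e_t\|\le\theta$ the same argument disposes of $K>\Lambda$. In this case Eq.~(\ref{readout}) keeps $x(s)$, $s\le t$, at a distance of at least $\theta/2$ from the support of $F$. The $q_\nu$ are Gaussian with variance $O(h)$, so that $\|F(x+q)\vac\|=O(h^\infty)$. By Eq.~(\ref{psi0}), $\psi^0$ then differs by $O(h^\infty)$ from a coherent state of the $\mathbf a$ modes alone, on which $K\ge0$. The probability of $K<0$ is thus $O(h^\infty)$. Since the moments of $K$ are bounded, the Cauchy--Schwarz inequality yields Eq.~(\ref{HK}) here as well, together with
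\begin{equation}
\langle\psi^0,K\psi^0\rangle=W_{\rho_\kappa}(e_t)+O(h^\infty)\qquad(\|e_t\|\le\theta).
\label{weak}
\end{equation}

Next, let $p_i'$ be obtained by cutting the values of $p_i^0$ off at $\pm\Lambda$ and subtracting the vacuum expectation value. These operators commute and are bounded by $2\Lambda$. Equations (\ref{range}) and (\ref{moments}), together with $F(q)\vac=O(h^\infty)$, show that
\begin{equation}
(p_i'-p_i^0)\psi^0=O(h^\infty),\qquad p_i'\vac=\sqrt h\,a^\dagger(v_i^\kappa)\vac+O(h^\infty).
\end{equation}
The last remainder would spoil Eq.~(\ref{spec}), and we remove it by a small rotation. The matrix $\Gamma_{ij}=\langle0|p_i'p_j'\vac/h$ is real and symmetric, and it equals $\int\rho_\kappa+O(h^\infty)$. Let $\rho'=\rho_\kappa+\Gamma-\int\rho_\kappa$ on the unit interval $I$, and $\rho'=\rho_\kappa$ elsewhere. For small $h$ we have $0\le\rho'\le\rho/2$, and the columns $v_i'$ of $\rho'^{1/2}$ differ from $v_i^\kappa$ by $O(h^\infty)$.

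The two families $\{\vac,\,p_i'\vac/\sqrt h\}$ and $\{\vac,\,a^\dagger(v_i')\vac\}$ now have the same, uniformly positive definite Gram matrix, and they differ by $O(h^\infty)$. Hence a unitary $U$ with $\|U-1\|=O(h^\infty)$ maps the first to the second. The commuting operators $p_i=Up_i'U^\dagger$ satisfy
\begin{equation}
p_i\vac=\sqrt h\,a^\dagger(v_i')\vac,\qquad \|(p_i-p_i^0)\psi^0\|=O(h^\infty).
\label{pp}
\end{equation}

Let $\psi$ solve $ih\dot\psi=(H-E_ip_i)\psi$ with $\psi(0)=\vac$. Duhamel's formula with Eqs.~(\ref{HK}) and (\ref{pp}) gives $\psi-\psi^0=O(h^\infty)$. Because $H$ and $p_i$ are bounded uniformly in $h$, the vectors $H\psi-K\psi^0$ and $p_i\psi-p^0_i\psi^0$ are $O(h^\infty)$ too. Consequently,
\begin{equation}
\frac{d}{dt}\langle\psi,p_i\psi\rangle=-\frac2h\,{\rm Im}\langle H\psi,p_i\psi\rangle
=\langle0|J_i\vac+O(h^\infty)=j_i^0+O(\sqrt h).
\label{current}
\end{equation}

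This molecule has the form (\ref{alpha}). We take its state space as the internal space and put
\begin{equation}
\Omega=H/h,\qquad M_i=p_i/h,\qquad v_i=p_i\vac/\sqrt h,\qquad\alpha=\sqrt h\,(\psi-\vac).
\label{block}
\end{equation}
Then $P_i=\langle\psi,p_i\psi\rangle$, the work is $\langle\psi,H\psi\rangle$, and Eq.~(\ref{comm}) holds. For $h\le\kappa\Lambda$, $H$ agrees with $K$ on the one-quantum states of the $\mathbf a$ modes with $\omega\le1/\kappa$. By Eq.~(\ref{pp}), the spectral density is therefore exactly $\rho'$.

We complete the block by a linear reservoir of density $\rho/2-\rho'$. Its law $\J_1$ is continuous on $\mathcal H$, and by Eqs.~(\ref{readout}) and (\ref{current}) we have, for small $h$,
\begin{equation}
\|\J_1-\J'/2\|\le\eta .
\label{close}
\end{equation}
Thus $\|\J-\J_1\|\le(\frac12+\frac18+\frac18)\|\J\|$, which is Eq.~(\ref{step}).

\subsection{Passivity of the remainder and summation}

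Let $W_1$ be the work of the block. For $\|e\|\ge\theta$, Eqs.~(\ref{Wprime}), (\ref{eta}) and (\ref{close}) give
\begin{equation}
W-W_1\ge W'/4-RT^2\eta>0 .
\end{equation}
Weak fields require an estimate relative to $W_\rho$. Write $\psi=\vac+\psi_1+\psi_2$, where $\psi_1$ is the one-quantum state
\begin{equation}
\psi_1(t)=\frac{i}{\sqrt h}\int_0^t ds\,E_i(s)\,a^\dagger\big(e^{-i\omega(t-s)}v_i'\big)\vac .
\end{equation}
Integration by parts gives $\|\psi_1(t)\|\le Ch^{-1/2}\big(|\A(t)|+\int_0^t|\A|\big)$. The rest obeys $ih\dot\psi_2=(H-E_ip_i)\psi_2-E_ip_i\psi_1$, so that $\|\psi_2\|\le Ch^{-3/2}\|e\|\,\|e\|_*$. Since $H\vac=0$ and $\langle\psi_1,H\psi_1\rangle=W_{\rho'}$, Eq.~(\ref{coercive}) yields
\begin{equation}
|W_1-W_\rho/2|\le Ch^{-3}\|e\|\,W_\rho .
\label{relative}
\end{equation}

For $\|e\|\le h^4$ the right-hand side is at most $ChW_\rho$. For $h^4\le\|e\|\le\theta$ the left-hand side is $O(h^\infty)$ by Eq.~(\ref{weak}), whereas $W_\rho\ge h^{20}/C$ by Eq.~(\ref{coercive}). We can therefore fix $h$ such that $|W_1-W_\rho/2|\le W_\rho/8$ for all $\|e\|\le\theta$. In this range
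\begin{equation}
W-W_1\ge\big(\tfrac34-\tfrac58\big)W_\rho>0\qquad(e\ne0).
\end{equation}
At this fixed $h$, Eq.~(\ref{relative}) also gives $\liminf\,(W-W_1)/W_{\rho/2}\ge1$ as $\|e\|\to0$. Hence $(\J-\J_1,\rho/2)$ obeys Eqs.~(\ref{condA}) and (\ref{condB}), and the step is proved.

Repeating the step produces blocks $k=1,2,\dots$ with spectral densities $2^{-k}\rho$ and laws $\J_k$ such that
\begin{equation}
\Big\|\J-\sum_{k=1}^n\J_k\Big\|\le\Big(\frac34\Big)^n\|\J\| .
\label{series}
\end{equation}
Their direct sum has $\Omega\ge0$, satisfies Eqs.~(\ref{comm}) and (\ref{spec}), and has exactly the law $\J$.

It remains to check that the sum is meaningful for the operators. In the molecular part (\ref{block}) of a block, the shifted field $\hat g=\hat f+\sqrt{h/\hbar}\,\vac$ turns the densities in Eq.~(\ref{P}) into $\hbar\hat g^\dagger\Omega\hat g$ and $\hbar\hat g^\dagger M_i\hat g$. The vacuum of $\hat f$ thus describes a Poisson gas of unexcited molecules at conserved positions, with density $h/\hbar$ and dipole operators $\hbar M_i$. Their contribution to the smeared polarization has mean modulus at most $C\Lambda_k$, and the cutoffs $\Lambda_k$ decrease geometrically by Eq.~(\ref{series}). The series of these commuting operators therefore converges absolutely, almost everywhere in their joint spectral representation and in the mean. It defines commuting self-adjoint operators whose expectation values may be summed term by term. The linear parts combine into a single linear reservoir.

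Finally, $\sum_i\|v_i\|^2<\infty$ implies that the non-negative quadratic forms in Eq.~(\ref{H}) are finite on a dense set of states in which only finitely many blocks are excited. Their sum defines $\hat H$ as a self-adjoint operator. This completes the proof.

\section{Prescribed susceptibilities and amplifying media}
\label{examples}

Let us apply the result to the usual description of nonlinear optics,
\begin{equation}
\J=\J_\rho+\mathbf j,\qquad
\mathbf j(t)=\sum_{n=2}^{N}\int_{[0,t]^n}d^ns\;\sigma^{(n)}(t-s_1,\dots,t-s_n)\,\E(s_1)\cdots\E(s_n),
\end{equation}
with arbitrary real tensor kernels $\sigma^{(n)}\in C^2([0,T]^n)$. Every term of $\mathbf j$ and of $d\mathbf j/dt$ contains at least two fields, one of which is integrated against a $C^1$ kernel. Integrating that field by parts bounds both quantities by $C\|e_t\|\big(|\A(t)|+\int_0^t|\A|\big)$ for $\|e_t\|\le1$. With the second of Eqs.~(\ref{coercive}) we obtain
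\begin{equation}
|W-W_\rho|=\Big|\A(t)\cdot\mathbf j(t)-\int_0^t ds\,\A\cdot\frac{d\mathbf j}{ds}\Big|\le C\|e\|\,W_\rho ,
\end{equation}
where $C$ does not depend on $R$. The weak-field condition in Eq.~(\ref{condB}) is thus automatic, and strict passivity holds at least for sufficiently small $R$. Hence any such set of causal kernels is exactly the response of a ground-state medium, on every range $R$ in which it is strictly passive. No factorization into linear susceptibilities and no symmetry between input and output indices is needed.

Nonanalytic laws are covered as well. For example,
\begin{equation}
\J=\J_\rho+\sigma(|\E|)\,\E
\label{threshold}
\end{equation}
with any continuous $\sigma\ge0$ has $W\ge W_\rho$ for all $R$ and $T$. This includes multiphoton absorption and conduction that sets in at a sharp threshold.

Passivity can be given up at the cost of the lower bound on the energy. Suppose only that $W\ge-CW_\rho$ near $e=0$, for some $\rho$ obeying Eq.~(\ref{condA}). By compactness this holds on all of $\mathcal H$ with a larger $C$. Then $\J+(C+1)\J_\rho$ satisfies Eq.~(\ref{condB}) and can be quantized. The added term is cancelled by a linear reservoir of density $(C+1)\rho$ with $\Omega=-\omega$, which is the amplifying medium of Ref.~\cite{SW}. The commutators are unchanged. Thus nonlinear gain requires no inverted system other than a linear one.

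\section{Quantum noise and classical limit}
\label{noise}

Let $V(t,s)$ be the propagator generated by $\Omega-E_iM_i$ for a classical driving field, so that $\hat f(t)=V(t,0)\hat f(0)+\alpha(t)/\sqrt\hbar$. For any finite number of blocks, Eqs.~(\ref{P}) and (\ref{alpha}) give
\begin{gather}
\langle\Delta\hat P_i(\rr,t)\Delta\hat P_j(\rr',s)\rangle=\hbar\,\delta(\rr-\rr')\langle w_i(t),w_j(s)\rangle,
\label{corr}\\
\delta P_i(t)/\delta E_j(s)=-2\,{\rm Im}\langle w_i(t),w_j(s)\rangle\qquad(t>s),
\label{resp}
\end{gather}
where $w_i(t)=V^\dagger(t,0)[v_i+M_i\alpha(t)]$. The mean commutator of the noise is thus fixed by the linearized response of the pumped medium, in agreement with the theory of time-varying media \cite{timevar}.

The symmetrized noise in a strong field is not fixed by the law. In the full series the late blocks consist of rare molecules with large dipoles, and we have shown only that the driven polarization has a finite mean. Accordingly, Eq.~(\ref{fdt}) is built in through Eq.~(\ref{spec}), and we do not claim Kubo's formulas for the infinite sum. Some such limitation is inherent in the scheme. If the $\|w_i\|$ were bounded on the convex set of admissible fields, Eq.~(\ref{resp}) would make $\Pol$ a Lipschitz functional of $\E$. This is false for the law (\ref{threshold}) with a square-root onset of $\sigma$.

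Finite moments are restored by keeping $n$ blocks and replacing the others by the linear reservoir $2^{-n}\rho$. The commutators, the bound $\hat H\ge0$ and Eq.~(\ref{fdt}) remain exact, and the law changes by at most $C(3/4)^n$. For these media we can also control the coupled quantum dynamics.

Let $\J$ be Lipschitz on $\mathcal H$, and consider a finite-energy solution of the phenomenological Maxwell equations with $\bar\E(\rr,0)=0$ and $|\partial_t\bar\E|\le R/2$ in the bodies. We prepare the radiation in the corresponding coherent state and the medium in its vacuum. Then, for large $n$, $t\le T$ and $\hbar\to0$,
\begin{equation}
\big\langle|\hat{\bar E}_i(\rr,t)-\bar E_i(\rr,t)|\big\rangle\le C\,(3/4)^n+C_n\sqrt\hbar ,
\label{limit}
\end{equation}
where $C$ does not depend on $n$.

To prove this, we solve the Maxwell equations for given polarization. Both classically and for operators,
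\begin{equation}
\bar\E=\bar\E_{\rm free}-\int\frac{d^3\mathbf k}{(2\pi)^3\epsilon_0}\,|\tilde u(\mathbf k)|^2e^{i\mathbf k\cdot\rr}
\Big\{\Pol(\mathbf k,t)-ck\int_0^t ds\,\sin[ck(t-s)]\,\Pol_\perp(\mathbf k,s)\Big\}.
\label{green}
\end{equation}
Let $\bar\E_n$ be the classical field of the truncated medium. After an integration by parts, the classical equation (\ref{green}) is a Volterra equation for the current, with a kernel that is bounded together with its time derivative. As long as $\bar\E_n$ is admissible, the Lipschitz property of $\J$ and Gronwall's inequality bound $\bar\E_n-\bar\E$ and its time derivative by $C(3/4)^n$. For large $n$ it therefore stays admissible up to time $T$.

The second term in Eq.~(\ref{limit}) follows from a mean-field estimate of the type used in Ref.~\cite{HL}. We fix the positions of the molecules and denote their number by $N/\hbar$ and the initial state by $\Psi$. Put $\delta\hat\E=\hat{\bar\E}-\bar\E_n$ and $d(t)=\sup_{\rr}\|\delta\hat\E(\rr,t)\Psi\|$, which is finite by energy conservation. Let $\hat{\Pol}^{\rm c}$ be the polarization operator under the classical drive $\bar\E_n$.

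For one molecule, the Heisenberg operator of $X(s)=V^\dagger(t,s)M_iV(t,s)$ interpolates between the classically driven $M_i(t)$ at $s=0$ and the true one at $s=t$. Its derivative is $-\frac i2\{\delta\hat E_j,[M_j,X]\}$. Since $[\delta\hat E_j,[M_j,X]]=O(\hbar)$, this derivative has norm at most $C_n(d+\hbar)$ on $\Psi$. The linear reservoir contributes the convolution of $\delta\hat\E$ with a bounded response function. Hence
\begin{equation}
\|(\hat{\Pol}-\hat{\Pol}^{\rm c})(\mathbf k,t)\Psi\|\le C_n(1+N)\int_0^t ds\,[d(s)+\hbar].
\end{equation}
Inserting this in Eq.~(\ref{green}) gives $d(t)\le S(t)+C_n(1+N)\int_0^t ds\,d(s)$. The source $S$ contains the free vacuum field, a term $C_n(1+N)\hbar$, and the deviation of $\hat{\Pol}^{\rm c}$ from the classical polarization. By Eq.~(\ref{corr}), the average of $S^2$ over the positions is $O(\hbar)$. The exponential moments of the scaled Poisson variable $N$ remain bounded as $\hbar\to0$. Gronwall's inequality, followed by the Cauchy--Schwarz inequality, therefore bounds the average of $d(t)$ by $C_n\sqrt\hbar$, which proves Eq.~(\ref{limit}).

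The medium variables depend on $R$ and $T$, and $C_n$ depends on the averaging function $u$. We have not treated the limit $R,T\to\infty$ or the removal of the spatial average.

\end{document}
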